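# Rigorous bounds on the critical exponents of the pair contact process with diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay exponents δ and δ_p of the particle and pair densities in the one-dimensional pair contact process with diffusion (PCPD) are known only from extrapolated simulation data. We prove bounds on them that hold at the critical point, for every diffusion rate, with no assumption on corrections to scaling. The particle density is always at least c t^{-1/2}, so δ ≤ 1/2. If δ < 1/2, then δ ≤ δ_p ≤ 2δ, and the stationary exponents obey β ≤ β_p ≤ 2β. A two-sided estimate of the density gives a necessary and sufficient condition for δ_p = δ. Ordinary dynamic scaling satisfies it, whatever the universality class. We also prove a dichotomy for the pair density maximized over initial states. Either it is O(t^{-3/2}), which happens on an open set of parameters, or its time integral diverges. At a critical point it diverges.

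## 1. Introduction

In the PCPD each site of ℤ is empty or holds one particle. Single particles only hop, and all reactions need a pair of neighbours:

$$
\begin{array}{ll}
AA0\to AAA,\quad 0AA\to AAA & \text{each at rate } b=(1-p)(1-d)/2,\\
AA\to 00 & \text{at rate } a=p(1-d),\\
A0\leftrightarrow 0A & \text{at rate } d .
\end{array}\tag{1}
$$

We take 0 < p < 1 and 0 < d < 1. Let ρ(t) and ρ_p(t) be the particle and pair densities, starting from the full lattice. The system is active if ρ(t) does not tend to zero, and a critical point is a boundary point of the active region. At a critical point one expects

$$\rho\sim t^{-\delta},\qquad \rho_p\sim t^{-\delta_p}.$$

At distance ε into the active phase, the stationary densities should scale as ε^β and ε^{β_p}. Mean-field theory gives δ = 1/2 and δ_p = 1.

The values in one dimension have long been disputed [1]. Hinrichsen [2] argued for a slow crossover to directed percolation (DP), for which δ ≈ 0.1595. Schram and Barkema [3] assumed a correction term t^{-δ₂} with δ₂ ≈ 2δ, and found δ = 0.165(10) and β = 0.31(4), in agreement with DP. Park [4] fitted the correction exponent, obtained δ = 0.173(3), and argued against DP. The data of [3–5] also indicate that ρ/ρ_p tends to a constant, so that δ_p = δ. We know of no proof of any bound on these exponents.

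The closest rigorous work is that of Sturm and Swart [6], on a variant in which particles coalesce. They prove that its density is at least c t^{-1/2}, with a matching upper bound for branching rates below 1/2. They list as open problems the extension of this bound up to the transition, and any estimate of a critical exponent. Their model is monotone, so adding particles can only raise the density. The PCPD is not, and a cluster can annihilate completely.

In this paper we prove bounds for the model (1) itself that remain valid at its critical point. We borrow the empty-interval method [7], the three-walk estimate used in [6], and the idea of a finite-size criterion from percolation theory (see [8]). The main new steps are a survival estimate that replaces monotonicity, and a criterion that copes with algebraic decay in the inactive phase.

## 2. Analytical results

Write η_t(x) ∈ {0,1} for the occupation of site x, and q_x(t) = η_t(x)η_t(x+1). Constants c, C > 0 may depend on p and d. Statements about exponents assume only that the logarithmic limits defining them exist.

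Let A(t,τ) be the probability that q_x(s) = 1 for some 1 ≤ x ≤ ⌈√τ⌉ and some s ≥ 0 in [t−τ, t]. For the full initial state, A(t,τ) = 1 when τ ≥ t.

**Theorem 1.** *For all p, d and t ≥ 1,*

$$
c\,\sup_{k\ge0}2^{-k/2}A(t,2^k)\;\le\;\rho(t)\;\le\;C\sum_{k\ge0}2^{-k/2}A(t,2^k).\tag{2}
$$

*The same holds in every translation-invariant stationary state, with A taken in that state. Moreover,*

$$
c\,t^{-1/2}\;\le\;\rho(t)\;\le\;C\Big(t^{-1/2}+\max_{t/2\le s\le t}\rho_p(s)^{1/2}\Big),\tag{3}
$$

*and every such stationary state has cρ² ≤ ρ_p ≤ ρ. The constants are locally uniform in (p,d).*

It follows that δ ≤ 1/2, that δ ≤ δ_p ≤ 2δ whenever δ < 1/2, and that β ≤ β_p ≤ 2β.

The second theorem concerns the densities maximized over initial configurations,

$$\hat\rho(t)=\sup_\eta E_\eta\,\eta_t(0),\qquad \hat\rho_p(t)=\sup_\eta E_\eta\, q_0(t).$$

We call their exponents $\hat\delta$ and $\hat\delta_p$. Let 𝓘 be the set of (p,d) for which $\int_0^\infty\hat\rho_p\,dt<\infty$.

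**Theorem 2.** *The set 𝓘 is open and contains all points with p > 1/3. At each of its points, for t ≥ 1,*

$$
c\,t^{-1/2}\le\rho(t)\le\hat\rho(t)\le C\,t^{-1/2},\qquad \hat\rho_p(t)\le C\,t^{-3/2},\tag{4}
$$

*and δ_p = 3/2. No critical point belongs to 𝓘. At every point outside 𝓘,*

$$
\hat\delta\le\hat\delta_p\le2\hat\delta\le1 .\tag{5}
$$

Three remarks connect these results with the simulations.

i) Apart from a geometric tail, the sum in (2) has O(log t) terms. Hence δ_p = δ *if and only if*

$$\sup_k\, 2^{-k/2}A(t,2^k)/\rho_p(t)=t^{o(1)}.$$

ii) Suppose that, for some θ < 1/2,

$$
A(t,\tau)\le C\,\tau^{\theta}\rho_p(t)\qquad(t,\tau\ge1).\tag{6}
$$

Summing (2) then gives 1 ≤ ρ/ρ_p ≤ C at all times. Conversely, a bounded ratio forces (6) with θ = 1/2. Dynamic scaling says that a cell of duration τ ≤ t and width τ^{1/z} contains a pair with probability of order (τ/t)^{δ_p}. For z ≤ 2 this gives (6) with θ = δ_p. A bounded ratio therefore follows from any such scaling theory with δ_p < 1/2, and is not evidence for DP in particular.

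iii) This remark is heuristic. The terms of (2) with 2^k of order t contribute t^{-1/2}. If they govern the approach of ρ/ρ_p to its limit, the correction is t^{δ−Δ} with Δ = 1/2. The fit in [3] gave Δ ≈ 0.51, and [4,5] report a correction t^{-0.33}, close to t^{δ−1/2}.

### Tracks and dual intervals

We use the graphical construction [9], with independent Poisson processes of marks at all real times:

- hop marks x → x±1, each at rate d;
- annihilation marks on each bond, at rate a;
- birth marks from each bond onto either adjacent site, each at rate b.

A mark acts when (1) allows it, and it *touches* the two or three sites involved. A hop mark is *blocked* if both its sites are occupied. Marks touching five consecutive sites occur at total rate 12d + 6a + 14b ≤ 12. In particular,

$$
E\,q_x(s+v)\ge e^{-12v}\,E\,q_x(s).\tag{7}
$$

A *track* is a path that follows every hop mark out of its current site, regardless of the configuration. Given an interval I and a time t, the *dual interval* I_u consists of the sites whose tracks from time t−u end in I at time t. It depends only on the marks in (t−u, t]. Its two edges, placed at half-integers, are independent random walks with rate d in each direction. Once they meet, I_u stays empty.

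**Lemma 1.** *For any initial state and 0 < τ ≤ t,*

$$
E\,\eta_t(x)\le C\tau^{-1/2}+C\int_0^\tau(1+u)^{-1/2}\sup_y E\,q_y(t-u)\,du.\tag{8}
$$

*For r ≥ 1, the probability that at time t both x and some site of (x, x+r] are occupied is at most*

$$
Cr^2\tau^{-3/2}+\int_0^\tau\sum_yG_u(y)\,E\,q_{x+y}(t-u)\,du.\tag{9}
$$

*Here G ≥ 0 is independent of x and of the initial state, and* $\int_0^\infty\sum_yG_u(y)\,du\le 2r/d$.

*Proof.* Let g_u(n) be the law of the difference Z_u of two independent walks started together. By reflection, two edges at distance n have not met by time u with probability w_u(n) = P(−n < Z_u ≤ n). We have

$$g_u(n)=\frac1{2\pi}\int_{-\pi}^{\pi}\cos(nk)\,e^{-4du(1-\cos k)}\,dk .$$

This gives w_u(1) ≤ C(1+u)^{-1/2} and 0 ≤ g_u(0) − g_u(n) ≤ Cn²u^{-3/2}.

Follow the indicator that η_s has a particle in I_{t−s}, as s increases from t−τ to t. Hop marks that are not blocked leave it unchanged, and annihilations cannot raise it. It can rise only through a blocked hop out of an end site of the dual interval, or through a birth onto an end site from outside.

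At each end these marks have total rate d + b ≤ 1, and each needs a pair on a specified bond. The dual interval just after a mark is independent of the configuration before it. For I = {x}, we bound the final indicator by its initial value plus the number of rises. Taking expectations gives (8).

Apply the same argument to the product of the indicators for {x} and (x, x+r]. Let S(u) be the probability that both dual intervals are nonempty. There are four ends, so we obtain (9) with first term S(τ) and with Σ_y G_u(y) ≤ 4S(u).

The three edges coalesce when they meet, so

$$
\begin{aligned}
S(u)&=w_u(1)+w_u(r)-w_u(r+1)\\
&=g_u(0)+g_u(1)-g_u(r)-g_u(r+1)\le Cr^2u^{-3/2}.
\end{aligned}
$$

Until the first meeting, the product of the two interval lengths plus 2du is a martingale. Optional stopping gives ∫S(u)du ≤ r/(2d). ∎

### Every particle leaves a survivor

**Lemma 2.** *If η(0) = 1, then for every t ≥ 0*

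$$\sum_{|x|\le C\sqrt{1+t}}E_\eta\,\eta_t(x)\ge c,$$

*with constants independent of η.*

*Proof.* We move a tag through the system, using the marks and an independent Poisson clock of rate 13. Its position X starts at 0. It has three states and starts in the first. We describe an annihilation at X ≥ 0; for X < 0 that step and the subsequent waiting are mirrored.

- **Riding.** The tag sits on a particle and follows the hop marks out of its site. It stays on a particle even if a hop is blocked. Suppose that its particle is annihilated in the pair (x, x+1). If one of x−1, x−2, x−3 is occupied, the tag moves to the nearest such site and keeps riding. Otherwise it waits at x, and the interval K = [x−3, x+1] is empty.
- **Waiting.** If a site of K becomes occupied, the tag moves there and rides. If the clock rings twice before that happens, the tag moves to x−2 and becomes a ghost.
- **Ghost.** The tag follows the hop marks out of its empty site. As soon as a neighbouring site is occupied, it moves there and rides.

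*The tag moves at most diffusively.* Put U = |X| while riding, and while waiting before the first ring. Put U = |X| − 1/2 after that ring, and U = |X| + 1 for a ghost. The jumps of U have bounded size and bounded rate.

For U ≥ 5 the drift of U is nonpositive, for the following reasons.

- The hops are symmetric.
- Neither an annihilation nor the move of a ghost onto a particle increases U.
- During waiting, the rings lower U by 1/2 at rate 13. Entries into K raise it by at most 3/2, at rate at most 2(d+b) ≤ 2.

Hence U² has drift at most C, and E X_t² ≤ C(1+t). Choose L = C√(1+t) so that P(|X_t| ≤ L) ≥ 1/2. Let N be the expected number of particles in [−L−2, L+2] at time t. We bound the contribution of each state to this probability in terms of N.

*Riding.* This contributes at most N.

*Waiting.* A pair within [−L−1, L+1] was annihilated at some time t−v, and the clock has rung at most once since. By (7), this contributes at most

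$$aN\int_0^\infty e^{12v}(1+13v)e^{-13v}\,dv\le14N .$$

*Ghost.* Define F_x(s,v) as the probability that the following test succeeds.

1. At time s, the interval K = [x−3, x+1] reads 00011.
2. Empty K, and let the outside evolve for a time v with all marks touching K deleted.
3. Resume the full dynamics. The track started from x−2 at time s+v has no particle within distance one up to time t, and it ends in [−L, L].

While K stays empty, marks touching it have no effect on the outside. The second ring has density 169v e^{−13v}. We decompose according to the last time s at which waiting began. The ghost state then contributes at most

$$
\sum_x\iint_{s+v\le t}169\,a\,v\,e^{-13v}F_x(s,v)\,ds\,dv,\tag{10}
$$

where the sum includes the mirrored terms.

Compare this with a history that produces a real particle. At time s, K reads 00011 and a birth occurs at x−1 from the pair (x, x+1). The next mark touching K is the hop x−1 → x−2. The one after that annihilates (x, x+1), at time s+v. Integrating over the time of the hop, these marks have density at least abd·v e^{−12v} in (s,v).

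In this history the outside has evolved exactly as in step 2, and K now holds one particle, at x−2. Until it acquires a neighbour, this particle follows its track and affects no other particle. So if step 3 succeeds, it is present in [−L, L] at time t.

The birth of this particle determines s, x and the orientation. The next two marks touching K determine the rest. Distinct histories therefore give distinct particles, and

$$N\ge\sum_x\iint_{s+v\le t} abd\,v\,e^{-12v}F_x(s,v)\,ds\,dv .$$

Thus (10) is at most 169N/(bd). Altogether,

$$\tfrac12\le\Big(15+\frac{169}{bd}\Big)N. \qquad\blacksquare$$

### Proof of Theorem 1

*Lower bounds.* Stop at the first time at which the event defining A(t,τ) occurs. The remaining time is at most τ. By the strong Markov property and Lemma 2, a fixed interval of length C√τ holds on average at least cA(t,τ) particles at time t. Translation invariance gives the lower bound in (2). Taking t ≤ 2^k < 2t gives the lower bound in (3).

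*Upper bound in (2).* Suppose that site 0 is occupied at time t. Let σ be the last time at which its particle was born or had a hop blocked, with σ = 0 if there is none. At time σ the particle belongs to a pair, and afterwards it follows a track. It therefore lies in I_{t−σ}, the dual interval of {0}.

Consider the case τ/2 ≤ t−σ < τ, with τ = 2^k and k ≥ 1. Cut ℤ into blocks B_j of ⌈√τ⌉ sites. Let σ_j be the first time, from max(t−τ, 0) on, at which B_j holds a particle that belongs to a pair. Then P(σ_j ≤ t) ≤ 2A(t,τ).

For some j, the dual interval must meet B_j at a time in [σ_j, t−τ/2]. Given σ_j, this event involves only later marks. By the strong Markov property, the case has probability at most

$$2A(t,\tau)\;E\big[\text{number of blocks met by } I_u,\ \tau/2\le u\le\tau\big].$$

The length of I_u is a martingale with mean 1, and P(I_{τ/2} ≠ ∅) ≤ Cτ^{-1/2}. If I_{τ/2} is nonempty, its edges then explore a further mean distance of at most C√τ. The expected number of blocks is therefore at most Cτ^{-1/2}.

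The case t−σ < 1 gives CA(t,1) in the same way. Summing over k proves (2). In a stationary state we run the process from time −∞. Then σ is finite almost surely, because I_u eventually becomes empty, and the proof is unchanged.

*Remaining bounds.* Let m be the maximum of ρ_p over [t/2, t]. For τ ≤ t/2, (8) gives

$$\rho(t)\le C\big(\tau^{-1/2}+\tau^{1/2}m\big).$$

The choice τ = min(t/2, 1/m) proves (3). Letting t → ∞ in a stationary state gives ρ ≤ Cρ_p^{1/2}. ∎

### A finite-size criterion

For T ≥ 1, put ℓ = ⌈√T⌉ and V = [1, ℓ], and define

$$
n(t,T)=\sup_\eta\frac1\ell\,E_\eta\int_t^T\sum_{x\in V}q_x(s)\,ds,
$$

$$
\varepsilon_m=\min\{\,n(T/2,T),\ 6e^{-m}n(0,T)\,\}.
$$

**Lemma 3.** *Suppose that for some T ≥ 1 and some 0 ≤ t₀ ≤ √T/8,*

$$
n(t_0,T)<\frac1{32},\qquad \sum_{m\ge1}m^2\varepsilon_m<10^{-7}d .\tag{11}
$$

*Then* $\hat\rho_p(t)\le Ct^{-3/2}$ *for t ≥ 1.*

*Proof. Step 1: empty regions are invaded slowly.* Let H(r) be the supremum of the probability that a particle enters a finite interval J by time T. The supremum is over all J and all configurations with no particle at distance less than r from J.

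A newly occupied site always adjoins a previously occupied one. The strong Markov property therefore gives H(r+r′) ≤ H(r)H(r′).

Take r = 8ℓ and f(y) = (1−y/r)₊². Let Y be the distance from J to the nearest particle on its right, stopped when J is entered. The second differences of f are at most 2/r², and its first differences have size at most 2/r.

If that particle is unpaired, Y performs a symmetric walk. If it is paired, its outward hop is blocked, an inward birth is possible, and annihilation can only increase Y. The drift of f(Y) is thus at most

$$\frac{2}{r^2}+\frac2r\,\mathbf 1\{Y\le r\text{ and that particle is paired}\}.$$

Up to time t₀, bound the indicator by 1. Afterwards, bound it by the sum of q_x over the r relevant bonds. Initially f(Y) = 0, and an entry from the right makes f(Y) = 1. Adding the two sides of J gives

$$H(8\ell)\le\frac{4T}{r^2}+\frac{4t_0}{r}+4n(t_0,T)\le\frac14 .$$

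Hence H(8mℓ) ≤ e^{−m}.

*Step 2: activity needs two nearby particles.* Let V_m be V extended by 32mℓ + 2 sites on each side, so that |V_m| ≤ 69mℓ. Suppose that V_m holds at most one particle.

Each extension consists of two intervals of 16mℓ + 1 sites, and at least one of them is empty. Choose the midpoint of an empty one on each side. By step 1, neither midpoint is occupied before time T, except with probability 2e^{−m}. While both remain empty, there is at most one particle between them, so q_x = 0 for x ∈ V.

Put $Z=\int_{T/2}^T\sum_{x\in V}q_x\,ds$. Stopping at the first appearance of a pair in V gives

$$E_\eta Z\le 2e^{-m}\,\ell\, n(0,T).$$

For every η we also have E_ηZ ≤ ℓ n(T/2,T) ≤ ℓ n(0,T). Now consider the smallest m for which V_m holds two particles; if there is none, Z = 0. Since 2e < 6, we obtain

$$
E_\eta Z\le\ell\sum_{m\ge1}\varepsilon_m\,\mathbf 1\{\eta\text{ has at least two particles in }V_m\}.\tag{12}
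$$

*Step 3: a renewal inequality.* Define

$$\alpha(t)=\sup_\eta\frac4{\ell T}\,E_\eta\int_t^{t+T/4}\sum_{x\in V}q_x(s)\,ds .$$

This is at most 1, and it is nonincreasing by the Markov property.

Take an interval of r ≥ ℓ sites. Sum (9) over its sites, with τ = t/2, and average over the observation time t′ ∈ [t, t+T/4]. At most 2r/ℓ translates of V cover the interval. The averaged probability that it holds at least two particles is therefore at most

$$Cr^3t^{-3/2}+\frac{4r^2}{d}\,\alpha(t/2).$$

For each such t′, the interval [t′+T/2, t′+T] contains [t+3T/4, t+T]. Apply (12) at time t′ and average, using r ≤ 69mℓ and ℓ² ≤ 4T. This yields

$$\alpha(t+3T/4)\le C_T\,t^{-3/2}+\frac{64\cdot69^2}{d}\Big(\sum_m m^2\varepsilon_m\Big)\alpha(t/2).$$

By (11), the coefficient of α(t/2) is less than 1/16. So for t ≥ T, the function h(t) = t^{3/2}α(t) satisfies

$$h(2t)\le C_T+\tfrac12\,h(t/2),$$

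and h is bounded. Finally, (7) gives $\hat\rho_p(t)\le C_T\,\alpha(t)$. ∎

### Proof of Theorem 2

Consider the condition

$$
\lim_{t\to\infty}\ \sup_{T\ge t}\,n(t,T)=0 .\tag{13}
$$

It holds on 𝓘, because $n(t,T)\le\int_t^\infty\hat\rho_p\,ds$.

*Openness.* Assume (13). Choose t₀ with n(t₀,T) < 1/32 for all T ≥ t₀. Then n(0,T) ≤ t₀ + 1, while n(T/2,T) → 0. By dominated convergence, (11) holds for large T.

Fix such a T. Expectations of local observables over a bounded time interval are continuous in the rates, uniformly in the initial configuration [9]. The strict inequalities (11) therefore persist for nearby (p,d). By Lemma 3, $\hat\rho_p\le Ct^{-3/2}$ at all these points. Thus 𝓘 is open, and it coincides with the set where (13) holds.

*Decay on 𝓘.* Inserting the bound on $\hat\rho_p$ in (8), with τ = t/2, gives the upper bound on $\hat\rho$ in (4). The lower bound is (3).

Since dρ/dt ≥ −2aρ_p and ρ → 0, we also have $\int_t^\infty\rho_p\,ds\ge ct^{-1/2}$. Together with (4), this gives δ_p = 3/2.

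*The region p > 1/3.* Here a > b. Put φ(x) = e^{−|x|/ℓ}, and define

$$M(s)=\sum_x\varphi(x)E_\eta\eta_s(x),\qquad Q(s)=\sum_x\varphi(x)E_\eta q_x(s).$$

Hopping contributes at most Cℓ^{-2}M to M′. The reactions of a pair at (x, x+1) contribute at most

$$b[\varphi(x-1)+\varphi(x+2)]-a[\varphi(x)+\varphi(x+1)],$$

which is at most −cφ(x) for large ℓ. Hence M′ ≤ Cℓ^{-2}M − cQ. As T ≤ ℓ², it follows that

$$\int_s^TQ\le CM(s)\quad(0\le s\le T),\qquad \int_0^TQ\le C\ell .$$

Fix an integer k ≤ ℓ and cut ℤ into blocks of k sites. Two particles in a block give a pair in that block one time unit later with probability at least c_k > 0. It suffices that one hops up to the next, and that no other mark touches the block. Therefore

$$M(s)\le C\ell/k+C_k\,Q(s+1).$$

Averaging over 0 ≤ s ≤ t−1, we find an s ≤ t with M(s)/ℓ ≤ C/k + C_k/(t−1). Since φ ≥ 1/e on V, this gives

$$n(t,T)\le C/k+C_k/(t-1)$$

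for all large t and all T ≥ t. Letting t → ∞ and then k → ∞ proves (13).

*Critical points.* The open set 𝓘 contains no active point, so it contains no limit of active points. Outside 𝓘 the integral of $\hat\rho_p$ diverges, which gives $\hat\delta_p\le1$. The lower bound in (3) gives $\hat\delta\le1/2$, and $\hat\rho_p\le\hat\rho$ gives $\hat\delta\le\hat\delta_p$.

The derivation of the upper bound in (3) applies unchanged to $\hat\rho$ and $\hat\rho_p$. Hence $\hat\delta_p\le2\hat\delta$ if $\hat\delta<1/2$. If $\hat\delta=1/2$, the same inequality is just $\hat\delta_p\le1$. This proves (5). ∎

## 3. Summary and conclusion

For every diffusion rate, the critical density of the PCPD decays no faster than its mean-field law t^{-1/2}. The pair exponents lie between the particle exponents and twice their values; for δ_p this is proved when δ < 1/2. These statements need no ansatz for the corrections to scaling, on which the conflicting estimates of [3] and [4] both depend.

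The pair density, maximized over initial states, has no decay exponent strictly between 1 and 3/2. The exponents 1/2 and 3/2 hold throughout the open set 𝓘, and every critical point lies on the other side of this gap.

The equality δ_p = δ reported in [3–5] is equivalent, by (2), to a condition on the clustering of pairs. Under the scaling hypothesis (6), the ratio ρ/ρ_p is bounded, without any reference to DP.

We have not proved (6), the convergence of the ratio, or the value Δ = 1/2. The bound $\hat\delta_p\le1$ concerns the most favourable initial state. Our bounds are also much wider than the numerical error bars on δ, and they leave open whether the PCPD belongs to the DP class.
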